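\documentclass[leqno,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmax}{r_{\max}}
\newcommand{\mean}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of Homological Connectivity\\ in Random \v{C}ech Complexes}
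\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobrowski proved that each homology group of a random \v{C}ech complex on the $d$-dimensional flat torus stabilizes at a sharp threshold, and he found the limiting probability of stabilization inside the critical window. We give a short proof of both results. It rests on one union bound, which shows that near the thresholds the uncovered set consists of tiny clusters lying far apart. Replacing each cluster by its convex hull shows that, for $k\le d-2$, the critical $k$-faces alone decide whether $H_k$ has stabilized. The same bound lets us derive the Poisson limit for the number of these faces from their expectation, with no variance calculation.
\end{abstract}

\tableofcontents

\section{Introduction}

The random graph $G(n,p)$ becomes connected when $np$ passes $\log n$. More precisely, if $np=\log n+\lambda$, then it is connected with probability tending to $e^{-e^{-\lambda}}$. The proof, which goes back to Erd\H{o}s and R\'enyi \cite{ER}, has two steps.
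\begin{enumerate}
\item The global property is shown to be equivalent, with high probability, to the absence of a local obstruction (an isolated vertex).
\item The number of obstructions is shown to be asymptotically Poisson.
\end{enumerate}
Penrose \cite{Pen} carried out this program for random geometric graphs. Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} found the analogous threshold for the vanishing of homology in combinatorial random complexes, a property known as \emph{homological connectivity}.

A geometric counterpart of these complexes is the random \v{C}ech complex, studied by Kahle \cite{Kah}. Let $\cP_n$ be a Poisson process of intensity $n$ on the flat torus $\T^d$, and let $\cC_r$ be the nerve of the balls of radius $r$ around its points. The natural parameter is
\[
\Lambda=\Lambda(r):=\omega_d n r^d,
\]
with $\omega_d$ the volume of the Euclidean unit ball. For $1\le k\le d-1$, Bobrowski and Weinberger \cite{BW} showed that $H_k(\cC_r)$ comes to agree with $H_k(\T^d)$ somewhere between $\Lambda=\log n+(k-2)\log\log n$ and $\Lambda=\log n+k\log\log n$. Bobrowski \cite{Bob} then defined homological connectivity as agreement at $r$ \emph{and at all larger radii}. His main theorem states that this event has a sharp threshold, at $\log n+(k-1)\log\log n$ for $1\le k\le d-2$, and at $\log n+(d-1)\log\log n$ for $k=d-1,d$.

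The proof in \cite{Bob} uses Morse theory, by which $k$-cycles are created by critical $k$-faces and destroyed by critical $(k+1)$-faces. It has to overcome two difficulties. First, about $\log n$ critical $(k+1)$-faces are still to come at the $k$-th threshold, and one must show that hardly any of them destroy a cycle. This is done by examining the shape of each face and the coverage of a family of annuli inside its ball. Second, the lower bound uses the variance of the number of critical faces, which is computed through Blaschke--Petkantschin formulae for overlapping simplexes.

In this paper we avoid both difficulties by looking at the \emph{vacant set}, the part of the torus that the balls miss. We prove the main theorem of \cite{Bob} in full, together with the limiting probabilities in the critical windows. Apart from textbook facts, we use only the Nerve Lemma and the Mecke formula.

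\paragraph{Other related work.}
The Morse theory we need is due to \cite{GR,BA,BW}, and the short proof we include follows Bauer and Edelsbrunner \cite{BE}; see also \cite{ALS}. The picture of a dense Boolean model as having small, nearly convex holes with a Poisson count is classical in coverage theory \cite{Hall,Jan}. In particular, the case $k=d$ below is the coverage threshold of \cite{FN} and the limit law of \cite{Jan}. Our estimate for convex hulls is the semiconcavity of the squared distance function, a standard tool in geometric inference.

Several ingredients have precursors in \cite{Bob}. Section 5.4 there confines the vacant set to balls of radius $r$, to show that the cycles of the torus are present in $\cC_r$. The volume of a union of two nearby balls enters the variance calculation there, and the distance from the center of a face to its boundary is central to both \cite{BW} and \cite{Bob}. The reduction of degrees $d-1$ and $d$ to a count of critical $d$-faces is also from \cite{Bob}. Bobrowski, Schulte and Yogeshwaran \cite{BSY} later proved a quantitative Poisson process limit for critical faces by Stein's method. Related thresholds for manifolds and for multiple coverage appear in \cite{BO,KTV,RB}. What we add is the use of convex hulls in Section \ref{sec:vacant} and the separation argument in Section \ref{sec:poisson}.

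\paragraph{Organization.}
Section \ref{sec:prelim} gives the definitions and Section \ref{sec:results} the statements. Sections \ref{sec:vacant} and \ref{sec:poisson} supply the two steps of the program above, and Section \ref{sec:proofs} combines them. Section \ref{sec:conclusion} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Poisson process on the flat torus}

Let $\T^d=\R^d/\Z^d$, with distance denoted by $|x-y|$. Euclidean computations are made in $\R^d$, with $\cP_n$ lifted to a periodic set. The restrictions of $\cP_n$ to disjoint sets are independent, and $\prob{\cP_n\cap A=\emptyset}=e^{-n\vol(A)}$. The Mecke formula \cite[Theorem 4.4]{LP} states that for measurable $h\ge0$,
\begin{equation}\label{eq:mecke}
\mathbb{E}\Big\{\sum_{\cX\subset\cP_n,\ |\cX|=m}h(\cX,\cP_n)\Big\}
=\frac{n^m}{m!}\int_{(\T^d)^m}\mean{h(\mathbf{x},\cP_n\cup\mathbf{x})}d\mathbf{x}.
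\end{equation}

\subsection{The \v{C}ech complex}

The covered set and the vacant set at radius $r$ are
\[
B_r:=\{x\in\T^d:\dist(x,\cP_n)\le r\},\qquad V_r:=\T^d\setminus B_r.
\]
The simplexes of the \v{C}ech complex $\cC_r$ are the nonempty subsets of $\cP_n$ that fit in a closed ball of radius $r$. Homology has coefficients in an arbitrary field.

Fix $\rmax\in(0,1/4)$. Balls of radius at most $\rmax$ are Euclidean, and their intersections are convex. The Nerve Lemma, in its functorial form \cite{BKRR}, therefore gives isomorphisms $H_k(\cC_r)\cong H_k(B_r)$ for $r\le\rmax$ that commute with the maps induced by increasing $r$. We identify these groups. All maps between homology groups below are induced by inclusion.

\subsection{Critical faces}

We will repeatedly use the following identity, obtained by expanding the squares. If $z=\sum_i a_ix_i$ is a convex combination in $\R^d$, then for every $p\in\R^d$,
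\begin{equation}\label{eq:identity}
\sum_i a_i|x_i-p|^2=|z-p|^2+\sum_i a_i|x_i-z|^2.
\end{equation}

Let $\cX$ be a set of $k+1$ affinely independent points, $1\le k\le d$, spanning a simplex $\sigma(\cX)$. Let $c(\cX)$ and $\rho(\cX)$ be the center and radius of its circumsphere within its affine hull, and let $B(\cX)$ be the closed $d$-dimensional ball with this center and radius. We call $\cX$ \emph{centered} if $c(\cX)$ lies in the relative interior of $\sigma(\cX)$. The centered sets of $\T^d$ are the projections of those in $\R^d$ with $\rho\le\rmax$. Each has a unique such lift, up to translation by $\Z^d$.

A \emph{critical $k$-face} is a centered set $\cX\subset\cP_n$ of $k+1$ points with $B(\cX)\cap\cP_n=\cX$. For such a face
\begin{equation}\label{eq:center}
\dist(c(\cX),\cP_n)=\rho(\cX).
\end{equation}
The points of $\cP_n$ are regarded as critical $0$-faces of radius $0$. We write
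\[
F_{k,r}:=\#\{\text{critical $k$-faces with radius in }(r,\rmax]\},
\]
so that $F_{0,r}=0$. The next lemma is standard.

\begin{lem}\label{lem:morse}
Almost surely, the critical faces of positive dimension have distinct radii, and as $r$ increases through $(0,\rmax]$ the homology of $B_r$ changes only at these radii. At the radius of a critical $k$-face, either the map in degree $k$ is injective with a one-dimensional cokernel (the face is \emph{positive}), or the map in degree $k-1$ is surjective with a one-dimensional kernel (the face is \emph{negative}). The maps in the remaining degrees are isomorphisms.
\end{lem}

\begin{proof}
Almost surely, distinct centered subsets of $\cP_n$ have distinct radii, because $\rho^2$ is a nonconstant rational function of any one vertex when the others are fixed.

A simplex of positive dimension enters the complex at the radius of its smallest enclosing ball. The center of that ball lies in the convex hull of the vertices on its boundary, and a minimal set of such vertices with the center in its convex hull is centered. Conversely, if $\cX$ is centered, then \eqref{eq:identity} with $z=c(\cX)$ shows that $B(\cX)$ is its smallest enclosing ball.

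Thus the complex changes only at the radii of centered sets $\cX\subset\cP_n$, and the simplexes entering at $\rho(\cX)$ are the sets $\cX\cup\cZ$ with $\cZ\subset\cI:=(B(\cX)\cap\cP_n)\setminus\cX$. The relative chain complex of this step is the augmented chain complex of the full simplex on $\cI$, shifted by $|\cX|=k+1$. It is acyclic if $\cI\ne\emptyset$, and has a single generator, in degree $k$, if $\cI=\emptyset$. Now apply the long exact sequence of the pair.
\end{proof}

\subsection{Notation}

Limits are taken as $n\to\infty$ with $d$ fixed, and $n$ is always assumed to be large. We write $a_n\approx b_n$ if $a_n/b_n\to1$, and say that an event holds w.h.p.\ if its probability tends to $1$. Throughout,
\begin{equation}\label{eq:params}
L:=\log n,\qquad \delta:=\frac{(\log L)^2}{L},\qquad r^-:=r\sqrt{1-\delta^2},
\end{equation}
and $r_0$ is the radius with $\Lambda(r_0)=L-\log L$, which lies below all the critical windows. The two relevant features of $\delta$ are that $\delta L/\log L\to\infty$ and $\delta^{3/2}L\to0$.

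\section{Outline of the results}\label{sec:results}

As in \cite{Bob}, homological connectivity in degree $k$ is the event
\[
\cH_{k,r}:=\big\{H_k(B_s)\to H_k(\T^d)\text{ is an isomorphism for every }s\in[r,\rmax]\big\}.
\]
The following statements are Theorems 3.1, 3.2 and 8.3 of \cite{Bob}. The first two locate the phase transitions.

\begin{thm}\label{thm:low}
For $1\le k\le d-2$ and any $w(n)\to\infty$,
\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=
\begin{cases}
1&\text{if }\Lambda=\log n+(k-1)\log\log n+w(n),\\
0&\text{if }\Lambda=\log n+(k-1)\log\log n-w(n).
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:top}
For $k\in\{d-1,d\}$ and any $w(n)\to\infty$,
\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=
\begin{cases}
1&\text{if }\Lambda=\log n+(d-1)\log\log n+w(n),\\
0&\text{if }\Lambda=\log n+(d-1)\log\log n-w(n).
\end{cases}
\]
\end{thm}

The third describes the critical windows, and implies the first two by monotonicity. The constants $D_k\in(0,\infty)$ depend only on $d$ and $k$, and are defined in Lemma \ref{lem:mean}.

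\begin{thm}\label{thm:window}
Fix $\lambda\in\R$. If $1\le k\le d-2$ and $\Lambda=\log n+(k-1)\log\log n+\lambda$, then
\[
\prob{\cH_{k,r}}\to e^{-D_ke^{-\lambda}}.
\]
If $\Lambda=\log n+(d-1)\log\log n+\lambda$, then
\[
\prob{\cH_{d,r}}\to e^{-D_de^{-\lambda}},\qquad
\prob{\cH_{d-1,r}}\to (1+D_de^{-\lambda})e^{-D_de^{-\lambda}}.
\]
\end{thm}

The proof starts from the fact that two vacant points are either within $\delta r_0$ of each other or more than $Lr_0$ apart (Lemma \ref{lem:gap}). We use this twice.

First, the convex hull of a vacant cluster at radius $s$ is vacant at radius $s^-$. Hence, between $B_{s^-}$ and $B_s$ there is a torus with finitely many convex holes, and such holes do not affect homology in degrees $k\le d-2$. It follows that $F_{k,r^-}=0$ implies $\cH_{k,r}$ (Proposition \ref{prop:criterion}). The loss in radius is \emph{quadratic} in $\delta$, so passing from $r$ to $r^-$ changes $\Lambda$ by only $o(1)$.

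Second, centers of critical faces are vacant, so two of them within distance $Lr_0$ must be within distance $\delta r_0$. For typical faces of the same dimension this is geometrically impossible. Consequently $F_{k,r}$ agrees w.h.p.\ with a binomial variable, and has a Poisson limit (Proposition \ref{prop:poisson}).

\section{The vacant set}\label{sec:vacant}

This section gives a local sufficient condition for homological connectivity.

\begin{prop}\label{prop:criterion}
W.h.p.\ the following holds for all $0\le k\le d-2$ and all $s\in[r_0,\rmax]$: if no critical $k$-face has radius in $(s^-,s]$, then $H_k(B_s)\to H_k(\T^d)$ is an isomorphism. On this event, for $0\le k\le d-2$ and $r\ge r_0$,
\[
F_{k,r^-}=0\quad\Longrightarrow\quad\cH_{k,r}.
\]
\end{prop}

\subsection{Probabilistic ingredient: distances between vacant points}

Call two points $x,y$ a \emph{mid-range pair} if $\delta r_0\le|x-y|\le Lr_0$. Partition $\T^d$ into a grid of congruent cubes, called \emph{cells}, with diameter between $r_0/(2L)$ and $r_0/L$. Let $N$ be the number of ordered pairs of cells $(Q,Q')$ for which there is a mid-range pair $x\in Q\cap V_{r_0}$, $y\in Q'\cap V_{r_0}$.

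\begin{lem}\label{lem:gap}
We have $\mean{N}\to0$. In particular, w.h.p.\ $V_{r_0}$ contains no mid-range pair.
\end{lem}

\begin{proof}
There are $O(nL^{d-1})$ cells, and each is within distance $Lr_0$ of $O(L^{2d})$ cells. So $O(nL^{3d-1})$ pairs $(Q,Q')$ contain a mid-range pair of points. For each of them fix such points $u\in Q$ and $v\in Q'$, independently of $\cP_n$. If $(Q,Q')$ is counted by $N$, then the balls of radius $r_1:=(1-1/L)r_0$ around $u$ and $v$ both miss $\cP_n$.

Since $Lr_0\to0$, we may view these balls in $\R^d$. A line parallel to $v-u$, at distance at most $r_1/2$ from the centers, meets the balls in two chords of length at least $r_1\ge\delta r_0$. One chord is the other shifted by $|u-v|\ge\delta r_0$. Therefore the union of the balls has volume at least
\[
\omega_dr_1^d+\omega_{d-1}(r_1/2)^{d-1}\delta r_0\ \ge\ \frac{\Lambda(r_0)-d+\kappa\delta L}{n},
\]
for some $\kappa=\kappa(d)>0$. Since $e^{-\Lambda(r_0)}=L/n$, we obtain
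\[
\mean{N}=O\big(L^{3d}e^{-\kappa(\log L)^2}\big)\to0.\qedhere
\]
\end{proof}

\subsection{Topological ingredient: a torus with convex holes}

\begin{lem}\label{lem:holes}
Suppose that $N=0$ and $s\ge r_0$. Then there is a set $W$ with
\[
B_{s^-}\subset W\subset B_s
\]
such that $H_k(W)\to H_k(\T^d)$ is an isomorphism for all $k\le d-2$.
\end{lem}

\begin{proof}
The open set $V_s\subset V_{r_0}$ contains no mid-range pair, and $2\delta<L$. Hence $|x-y|<\delta r_0$ is an equivalence relation on $V_s$. Its classes are open, have diameter at most $\delta r_0$, and are at least $Lr_0$ apart, so there are finitely many of them. Their convex hulls $U_1,\dots,U_M$ are open convex sets of diameter at most $\delta r_0$ with disjoint closures. Put
\[
W:=\T^d\setminus(U_1\cup\dots\cup U_M)\subset B_s.
\]
The closure of each $U_j$ is a topological $d$-disc that meets $W$ exactly in its boundary sphere. So $\T^d$ is obtained from $W$ by attaching $d$-discs along their boundaries, which does not change homology in degrees $k\le d-2$.

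It remains to check that $U_j$ misses $B_{s^-}$. Write $z\in U_j$ as a convex combination $\sum_ia_ix_i$ of points of the corresponding class. For every $p\in\cP_n$ we have $|x_i-p|>s$, while $|x_i-z|\le\delta r_0\le\delta s$. By \eqref{eq:identity},
\[
|z-p|^2>s^2-\delta^2s^2=(s^-)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By Lemma \ref{lem:gap} we may assume that $N=0$. With $W$ as in Lemma \ref{lem:holes}, consider
\[
H_k(B_{s^-})\xrightarrow{\ \alpha\ }H_k(W)\xrightarrow{\ \beta\ }H_k(B_s)\xrightarrow{\ \gamma\ }H_k(\T^d).
\]
If no critical $k$-face has radius in $(s^-,s]$, then $\beta\alpha$ is surjective by Lemma \ref{lem:morse}, so $\beta$ is surjective. Since $\gamma\beta$ is an isomorphism, $\beta$ is also injective. Hence $\gamma$ is an isomorphism.
\end{proof}

\section{The last critical faces}\label{sec:poisson}

We now count the local obstructions.

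\begin{prop}\label{prop:poisson}
Let $1\le k\le d$ and $\lambda\in\R$. If $\Lambda=L+(k-1)\log L+\lambda+o(1)$, then $F_{k,r}$ converges in law to a Poisson variable with mean $D_ke^{-\lambda}$.
\end{prop}

For $\eps,\eta\ge0$, call a critical $k$-face $\cX$ \emph{$(\eps,\eta)$-regular} if
\begin{enumerate}
\item[(i)] the distance from $c(\cX)$ to the relative boundary $\partial\sigma(\cX)$ exceeds $\eps\rho(\cX)$, and
\item[(ii)] the closed ball of radius $(1+\eta)\rho(\cX)$ around $c(\cX)$ contains no point of $\cP_n\setminus\cX$.
\end{enumerate}
Every critical $k$-face is $(0,0)$-regular. For suitable $\eps,\eta\to0$, we will see that regular faces account for almost all of $\mean{F_{k,r}}$, and that their centers are separated.

\subsection{The expectation}

\begin{lem}\label{lem:mean}
Let $1\le k\le d$. There are constants $D_k(\eps)$, converging to $D_k:=D_k(0)\in(0,\infty)$ as $\eps\to0$, with the following property. If $A\subset\T^d$ is a Borel set and $0\le r<R\le\rmax/(1+\eta)$, then the expected number of $(\eps,\eta)$-regular $k$-faces with center in $A$ and radius in $(r,R]$ is
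\begin{equation}\label{eq:mean}
D_k(\eps)\vol(A)\,n\int_{\Lambda(r)}^{\Lambda(R)}t^{k-1}e^{-(1+\eta)^dt}\,dt.
\end{equation}
\end{lem}

\begin{proof}
Let $v(\eps)$ be the Lebesgue measure of the set of centered tuples in $(\R^d)^{k+1}$ that satisfy (i) and have $c\in[0,1)^d$ and $\rho\le1$. For $\eps=0$ this set is bounded and contains all small perturbations of a suitable equilateral simplex, so $0<v(0)<\infty$. By monotone convergence, $v(\eps)\to v(0)$ as $\eps\to0$.

By translation invariance and scaling, the centered tuples that satisfy (i) and have $c\in A$ and $\rho\le s$ have measure $v(\eps)\vol(A)s^{dk}$. For a given tuple of radius $s$, condition (ii) has probability $e^{-(1+\eta)^d\Lambda(s)}$. By \eqref{eq:mecke}, the expectation is
\[
\frac{n^{k+1}}{(k+1)!}\,v(\eps)\vol(A)\int_r^Re^{-(1+\eta)^d\Lambda(s)}\,d(s^{dk}).
\]
Substituting $t=\Lambda(s)$ gives \eqref{eq:mean}, with $D_k(\eps)=k\,v(\eps)/((k+1)!\,\omega_d^k)$.
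\end{proof}

Note that $\int_a^bt^{k-1}e^{-t}dt\approx a^{k-1}e^{-a}$ when $a\to\infty$ and $b-a\to\infty$. Taking $\eps=\eta=0$, we get
\begin{equation}\label{eq:meanF}
\mean{F_{k,r}}\approx D_kn\Lambda^{k-1}e^{-\Lambda}\qquad\text{whenever }\Lambda\approx L.
\end{equation}
This is the formula of \cite{BW,Bob}, so our $D_k$ is the constant that appears in \cite{Bob}.

\subsection{Geometric ingredient: separation of centers}

From now on, \emph{regular} means $(\eps,\eta)$-regular with
\[
\eps:=4\delta^{1/2},\qquad \eta:=\delta^{3/2}.
\]

\begin{lem}\label{lem:sep}
Let $\cX\ne\cY$ be critical $k$-faces, with $\cX$ regular. Then $|c(\cX)-c(\cY)|>\delta\rho(\cX)$.
\end{lem}

\begin{proof}
Translate and rescale so that $c(\cX)=0$ and $\rho(\cX)=1$. Put $q:=c(\cY)$, and suppose that $|q|\le\delta$. The origin is a convex combination of $\cX$, so by \eqref{eq:identity} a weighted average of the numbers $|x-q|^2$, $x\in\cX$, equals $|q|^2+1$. With \eqref{eq:center} this gives
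\[
\rho(\cY)^2=\dist(q,\cP_n)^2\le1+\delta^2.
\]
Next, write $q$ as a convex combination $\sum_{y\in\cY}a_yy$, and let $m:=\sum_{y\in\cY\setminus\cX}a_y$. The points of $\cY\cap\cX$ have norm $1$, and by (ii) those of $\cY\setminus\cX$ have norm at least $1+\eta$. Using \eqref{eq:identity} again,
\[
1+2\eta m\le\sum_{y\in\cY}a_y|y|^2=|q|^2+\rho(\cY)^2\le1+2\delta^2.
\]
Thus $m\le\delta^2/\eta=\delta^{1/2}<1$, and in particular there is a point $x\in\cX\cap\cY$. In the combination for $q$, replace each $y\in\cY\setminus\cX$ by $x$. This yields a point $q'$ in the convex hull of $\cX\cap\cY$ with
\[
|q'|\le|q|+2\rho(\cY)m\le\delta+3\delta^{1/2}\le\eps.
\]
Since $\cX$ and $\cY$ are distinct sets of equal size, $\cX\cap\cY$ is a proper subset of $\cX$. Hence $q'\in\partial\sigma(\cX)$, contradicting (i).
\end{proof}

\subsection{The Poisson limit}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
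Partition $\T^d$ into a grid of congruent cubes, called \emph{blocks}, with diameter between $Lr_0/2$ and $Lr_0$. Let $A$ be the set of points at distance more than $3r_0$ from the boundary of their block, so that $\vol(A)\to1$. Call a critical $k$-face \emph{good} if it is regular, its center is in $A$, and its radius is in $(r,2r_0]$. Define
\[
G:=\#\{\text{good faces}\},\qquad S:=\#\{\text{blocks that contain the center of a good face}\}.
\]
Whether a block is counted by $S$ depends only on the points of $\cP_n$ in that block, because $(1+\eta)2r_0\le3r_0$. Hence $S$ is binomial, with a number of trials tending to infinity.

Apply \eqref{eq:mean} with $R=2r_0$. In the range of integration $t=O(L)$, so $(1+\eta)^dt=t+o(1)$ uniformly. Also $D_k(\eps)\to D_k$ and $\Lambda(2r_0)-\Lambda(r)\to\infty$. Together with \eqref{eq:meanF}, this gives
\begin{equation}\label{eq:means}
\lim_{n\to\infty}\mean{G}=\lim_{n\to\infty}\mean{F_{k,r}}=D_ke^{-\lambda}.
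\end{equation}

Since $r\ge r_0$, the centers of good faces lie in $V_{r_0}$, by \eqref{eq:center}. By Lemma \ref{lem:sep} they are more than $\delta r_0$ apart. So they occupy distinct cells, and any two in the same block form a mid-range pair. A block with $g\ge1$ centers therefore accounts for $g(g-1)\ge g-1$ of the pairs of cells counted by $N$, and different blocks account for different pairs. It follows that
\[
G-N\le S\le G\le F_{k,r}.
\]
By \eqref{eq:means} and Lemma \ref{lem:gap}, $\mean{S}\to D_ke^{-\lambda}$ and $\mean{F_{k,r}-S}\to0$. The first limit shows that the binomial variable $S$ has the stated Poisson limit. The second shows that $F_{k,r}=S$ w.h.p.
\end{proof}

\section{The phase transitions}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $1\le k\le d$ and $\Lambda(r)=L+(k-1)\log L+\lambda$. Then
\[
\Lambda(r^-)=\Lambda(r)-O(\delta^2L)=\Lambda(r)-o(1),
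\]
so Proposition \ref{prop:poisson} applies to both $F_{k,r}$ and $F_{k,r^-}$. In addition,
\begin{equation}\label{eq:lower}
F_{k-1,r^-}=0\quad\text{w.h.p.}
\end{equation}
This is trivial for $k=1$, and for $k\ge2$ the expectation is $O(1/L)$ by \eqref{eq:meanF}.

\medskip
\noindent\underline{Part I -- degrees $1\le k\le d-2$.}
Assume the events in Proposition \ref{prop:criterion} and \eqref{eq:lower}. Then $\cH_{k-1,r}$ holds, so no critical $k$-face with radius in $(r,\rmax]$ is negative. Any such face therefore increases the dimension of $H_k$, which rules out $\cH_{k,r}$. Together with Proposition \ref{prop:criterion} in degree $k$, this shows that
\[
F_{k,r^-}=0\quad\Longrightarrow\quad\cH_{k,r}\quad\Longrightarrow\quad F_{k,r}=0.
\]
By Proposition \ref{prop:poisson}, the probabilities of both outer events tend to $e^{-D_ke^{-\lambda}}$.

\medskip
\noindent\underline{Part II -- degrees $d-1$ and $d$.}
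Take $k=d$ above. W.h.p.\ $\cP_n$ meets every cube in a fixed grid of cubes of diameter at most $\rmax$, and then $B_{\rmax}=\T^d$. Assume this and \eqref{eq:lower}. By Lemma \ref{lem:morse}, only critical $d$-faces can then change $H_{d-1}$ or $H_d$ in $(r,\rmax]$. If $F_{d,r}=0$, both $\cH_{d-1,r}$ and $\cH_{d,r}$ hold.

Otherwise, let $\cX$ be the critical $d$-face of largest radius, and let $s<\rho(\cX)$. The map $H_d(B_s)\to H_d(\T^d)$ is injective, since there are no critical $(d+1)$-faces. By \eqref{eq:center} it factors through $H_d(\T^d\setminus\{c(\cX)\})=0$. Hence $H_d(B_s)=0$, and every critical $d$-face before $\cX$ is negative. Since $H_d(\T^d)\ne0$, the face $\cX$ is positive. Consequently,
\[
\cH_{d,r}\iff F_{d,r}=0,\qquad\qquad \cH_{d-1,r}\iff F_{d,r}\le1,
\]
and Proposition \ref{prop:poisson} gives both limits.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:low} and \ref{thm:top}]
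The event $\cH_{k,r}$ is increasing in $r$, and for each fixed $\lambda$ we eventually have $-w(n)\le\lambda\le w(n)$. The limits in Theorem \ref{thm:window} tend to $1$ as $\lambda\to\infty$ and to $0$ as $\lambda\to-\infty$. Both theorems follow.
\end{proof}

Whenever we showed that $\cH_{k,r}$ fails, we exhibited a change in the dimension of $H_k$. So all three theorems remain true if $\cH_{k,r}$ asks only for abstract isomorphisms $H_k(\cC_s)\cong H_k(\T^d)$.

\subsection*{Homology at a single radius}

Proposition \ref{prop:criterion} has one more immediate consequence. For $1\le k\le d-2$, Bobrowski \cite{Bob} conjectured that the event $H_k(\cC_r)\cong H_k(\T^d)$, at a single radius $r$, has its threshold at $\log n+(k-2)\log\log n$. The matching lower bound is in \cite{BW}, and the upper bound in \cite{Bob} has the coefficient $k-1$. We obtain the conjectured coefficient.

\begin{cor}\label{cor:single}
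Let $1\le k\le d-2$, $r\le\rmax$ and $w(n)\to\infty$. If
\[
\Lambda\ge\log n+(k-2)\log\log n+4\log\log\log n+w(n),
\]
then w.h.p.\ $H_k(\cC_r)\cong H_k(\T^d)$.
\end{cor}

\begin{proof}
We may assume that $w(n)\le\log L$. Put $\Lambda^-:=\Lambda(r^-)$, so that $\Lambda-\Lambda^-=O(\delta^2\Lambda^-)$. By \eqref{eq:mean}, the expected number of critical $k$-faces with radius in $(r^-,r]$ is $O(\delta^2n(\Lambda^-)^ke^{-\Lambda^-})$. This bound is largest at the smallest permitted $\Lambda$. There $\Lambda^-=\Lambda-o(1)$ and $n\Lambda^ke^{-\Lambda}\approx\delta^{-2}e^{-w(n)}$, so the bound tends to $0$. Since $r\ge r_0$, we can apply Proposition \ref{prop:criterion} with $s=r$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The thresholds for homological connectivity, and the limiting probabilities in their windows, follow from a two-point estimate for the vacant set, the identity \eqref{eq:identity}, and the expected number of critical faces. We end with three remarks on the scope of the argument.
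\begin{itemize}
\item The paper \cite{Bob} also identifies the simplex that fills each of the last cycles, and proves a Poisson limit for the whole process of critical radii. We did not need these finer statements and have not reproved them.
\item Corollary \ref{cor:single} falls short of Bobrowski's conjecture by the term $4\log\log\log n$. This term comes from using the single bound $\delta r_0$ for the diameters of all clusters. Applying Lemma \ref{lem:holes} to each cluster with its own diameter may remove it.
\item Like \cite{Bob}, we worked on the flat torus. On a closed Riemannian manifold, \eqref{eq:identity} would have to be replaced by comparison inequalities. It would be interesting to know whether the proof stays as short in that setting.
\end{itemize}

\end{document}
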